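\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}

\title{Degree Four Plane Spanners by a Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PP$ be any set of $n$ points in the plane. Kanj, Perkovi\'c and
T\"urko\u{g}lu proved that $\PP$ has a plane spanner with maximum degree at
most 4 and stretch factor at most 20, computable in $O(n\log n)$ time. We give
a short, self-contained proof of their theorem, which also lowers the stretch
factor to $\sqrt{178}<13.35$. The construction follows the outline of theirs,
but selects its edges and shortcuts by different rules. With these rules, one
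linear function that telescopes along the neighbors of a vertex replaces the
longest part of their analysis.
\end{abstract}

\section{Introduction}

Let $\PP$ be a set of $n$ points in the plane. A straight-line graph on $\PP$
is a \emph{spanner} with \emph{stretch factor} at most $\rho$ if every two
points $p,q\in\PP$ are joined in it by a path of Euclidean length at most
$\rho|pq|$. It is \emph{plane} if its edges meet only at common endpoints. We
are interested in plane spanners whose degree and stretch factor are both
small.

Delaunay triangulations are the usual source of plane spanners. Chew~\cite{Chew}
obtained stretch factor 2 from empty equilateral triangles (the TD-Delaunay
triangulation), and Xia~\cite{Xia} obtained 1.998 from empty disks. Neither
graph has bounded degree. Bose, Gudmundsson and Smid~\cite{BGS} achieved degree
27, and a series of papers brought this down to 4; Table~\ref{tab} lists some
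of them, and~\cite{AGG} gives a fuller account. Degree 2 is impossible in
general, and degree 3 is attainable if crossings are allowed~\cite{DH}.
Degree 4 was first reached for plane spanners by Bonichon, Kanj, Perkovi\'c and
Xia~\cite{BKPX}. To our knowledge, the simplest proof and the best stretch
factor for this degree have been those of Kanj, Perkovi\'c and
T\"urko\u{g}lu~\cite{KPT}.

\begin{table}[ht]
\centering
\begin{tabular}{lrr}
\textbf{Reference} & \textbf{Degree} & \textbf{Stretch factor}\\ \hline
Bose, Gudmundsson and Smid~\cite{BGS} & 27 & 8.27\\
Kanj and Perkovi\'c~\cite{KP} & 14 & 2.91\\
Bose, Carmi and Chaitman-Yerushalmi~\cite{BCC} & 6 & 81.66\\
Bonichon, Gavoille, Hanusse and Perkovi\'c~\cite{BGHP} & 6 & 6\\
Bonichon, Kanj, Perkovi\'c and Xia~\cite{BKPX} & 4 & 156.82\\
Kanj, Perkovi\'c and T\"urko\u{g}lu~\cite{KPT} & 4 & 20\\
Theorem~\ref{thm:main} & 4 & 13.35\\ \hline
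\end{tabular}
\caption{Upper bounds for plane spanners of bounded degree.}
\label{tab}
\end{table}

In this paper we reprove the main theorem of~\cite{KPT}, including its running
time, with 13.35 in place of 20. No earlier result on spanners or Delaunay
triangulations is assumed.

The outline of the construction is due to~\cite{KPT}, who build on~\cite{BGHP}.
From them we take the preference for one of the three edge directions of a
TD-Delaunay triangulation, the treatment of that direction (our steps 1 and 3
and Lemma~\ref{lem:steep}), the recursive use of shortcuts to obtain monotone
paths, and the charging of edges to four sectors at each vertex. Selecting
edges greedily by length is also found in~\cite{KPT}, and earlier
in~\cite{BCC}.

The simplification concerns the other two directions, whose edges are called
white in~\cite{KPT} and flat here. The hardest estimate in~\cite{KPT} is for
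white edges crossed by a shortcut. Their shortcuts are chosen by visibility.
Ours join successive running minima of the distance from a vertex $u$ to its
neighbors, and are made only when an edge at $u$ has been selected on that
side. A skipped neighbor is then farther from $u$ than the preceding minimum,
and the edge to it needs no separate treatment. We also run the greedy
selection on a larger set of edges, so that it does not matter at which end an
edge is rejected. A single lemma (Lemma~\ref{lem:flat}) then bounds all flat
edges. Finally, we build the triangulation by a sweep, which makes its
structure evident and shortens the degree count.

\section{Preliminaries}\label{sec:prelim}

We scale and translate $\PP$ into the unit disk, and assume that no two of its
points have the same value of $y$, of $x+y$, or of $x-y$. This assumption is
removed in the proof of Theorem~\ref{thm:main}. To avoid boundary cases we add
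two \emph{sentinels} $(\pm100,-2)$, which are deleted at the end.

For points $p,q$ let $X(p,q)=|x(p)-x(q)|$ and $Y(p,q)=|y(p)-y(q)|$; we omit the
arguments when they are clear. The segment $pq$ is \emph{flat} if $X>Y$ and
\emph{steep} if $X<Y$. Its \emph{size} is $X+Y$. We write $p\prec q$ if $pq$ is
flat and $p$ is to the left of $q$. Equivalently, both $x+y$ and $x-y$ are
smaller at $p$ than at $q$, so $\prec$ is a partial order.

We build a graph $\DD$ by inserting the points of $\PP$ from bottom to top,
maintaining a $\prec$-increasing path called the \emph{front}. Initially both
$\DD$ and the front consist of the \emph{base edge} between the sentinels. When
$w$ is inserted, the front vertices $p\prec w$ form a prefix of the front, with
last vertex $\ell$, and those with $w\prec p$ form a suffix, with first vertex
$r$. The vertices between $\ell$ and $r$ are the \emph{children} of $w$, and $w$
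is their \emph{parent}. We add the flat edges $\ell w$ and $wr$ and a steep edge
from each child to $w$. On the front, $w$ replaces its children. If it has
none, we call $w$ a \emph{leaf} and say that it \emph{splits} the edge
$\ell r$.\footnote{Apart from the sentinels, $\DD$ is the analogue for a right
isosceles triangle of the TD-Delaunay triangulation~\cite{Chew,BGHI}, and the
sweep is a canonical ordering in the sense of~\cite{FPP}. We use neither fact.}

\begin{lemma}\label{lem:D}
The graph $\DD$ is plane. When $w$ is inserted, it forms a triangular face with
each edge of the front between $\ell$ and $r$.
\end{lemma}

\begin{proof}
Suppose inductively that the graph is plane and has no point above the front,
and let $\pi$ be the part of the front from $\ell$ to $r$. The point $w$ is
strictly above the line through each edge of $\pi$. If the edge has a child $c$
as an end, this is because the edge is flat and $cw$ is steep. Otherwise the
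edge is $\ell r$, and $w$ is higher than both ends and horizontally between
them. Hence the vertices of $\pi$, which are all lower than $w$, appear in
angular order around $w$, and the triangles in question tile a simple polygon.
This polygon is bounded below by $\pi$ and above by the path $\ell,w,r$, so the
hypothesis is preserved.
\end{proof}

The \emph{right fan} of a vertex $u$ is the sequence $r_0,\dots,r_k$ of its
successive right neighbors during its time on the front (Figure~\ref{fig}).
The edges $ur_i$ are exactly the flat edges of $\DD$ with left end $u$. We write
$s_i$ for the size of $ur_i$. \emph{Left fans} are defined symmetrically. Every
definition and statement about right fans is meant to apply, after reflection,
to left fans as well.

For $i\ge1$, the neighbor changes from $r_{i-1}$ to $r_i$ when $r_i$ is
inserted. We call this \emph{move $i$}. There are two possibilities:
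\begin{itemize}
\item a \emph{steep move}, in which $r_{i-1}$ is the leftmost child of $r_i$;
\item a \emph{split}, in which $r_i$ is a leaf that splits $ur_{i-1}$, so that
$u\prec r_i\prec r_{i-1}$.
\end{itemize}

\begin{lemma}\label{lem:fan}
Let $r_0,\dots,r_k$ be the right fan of $u$.
\begin{enumerate}
\item[(a)] We have $y(r_0)\le y(u)<y(r_1)<\dots<y(r_k)$. For $i\ge1$, the
triangle $ur_{i-1}r_i$ is a face of $\DD$, and the left fan of $r_i$ begins
with $u$.
\item[(b)] Let $1\le i<k$. If move $i+1$ is steep, then $s_{i+1}>s_i$ and the
left fan of $r_i$ consists of $u$ alone. If it is a split, then $s_{i+1}<s_i$
and the left fan of $r_i$ begins with $u,r_{i+1}$.
\item[(c)] A leaf has index $2$ or more in at most one fan, left or right.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the insertion order and Lemma~\ref{lem:D}. For (b), take
$u$ as the origin, so that $s_i=x(r_i)+y(r_i)$ for $i\ge1$. A steep move
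increases $x+y$ and removes $r_i$ from the front. A split decreases $x+y$ and
makes $r_{i+1}$ the next left neighbor of $r_i$. For (c), a leaf has positive
index in only two fans, one at each end of the edge it splits. At the higher
end (at both ends, for the base edge) that edge has index 0, so the leaf has
index 1.
\end{proof}

\section{Monotone paths}

A path is \emph{monotone} if its vertices, read from one of its ends, increase
in the order $\prec$. Define the \emph{cost} of a segment to be $\max(X,Y)$, and
the cost of a path to be the sum over its edges. A monotone path between $p$
and $q$ costs exactly $X(p,q)$. The Euclidean length of any path is at most
$\sqrt2$ times its cost.

The paths in the next lemma are of the kind used in~\cite{Chew,KPT}. We obtain
them from planarity, in the manner of Schnyder's regions~\cite{Sch}.

\begin{lemma}\label{lem:path}
Let $p,q\in\PP$ with $y(p)<y(q)$. Then $\DD$ contains either a monotone path
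from $p$ to $q$, or a path from $p$ to $q$ on which $y$ increases and which
consists of steep edges followed by a (possibly empty) monotone path.
\end{lemma}

\begin{proof}
By symmetry assume $x(p)\le x(q)$. From any point of $\PP$, passing repeatedly
to the first vertex of the right fan gives a monotone path that descends to the
right sentinel. Left fans give one that descends to the left sentinel. Let
$\Lambda$ be the union of these two paths from $q$. It is the graph of a
function of $x$.

Suppose $p$ is on or above $\Lambda$. The path descending to the right from $p$
passes below $q$, so it meets $\Lambda$ to the left of $q$. By planarity it
first does so at a vertex. Continuing along $\Lambda$ to $q$ gives a monotone
path.

Suppose $p$ is below $\Lambda$. Following parents from $p$ leads to the final
front, which is on or above $\Lambda$. So this steep path meets $\Lambda$ at a
vertex, from which we climb $\Lambda$ to $q$.
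\end{proof}

\section{The Spanner}

Each vertex has four \emph{ports}: left, right, up and down. A flat edge
\emph{faces} the right port of its left end and the left port of its right end.
We construct a graph $\Sp$ in four steps. The first three are as follows.

\begin{enumerate}
\item \textbf{Anchors.} Join each vertex that has children to its highest child.
Call this edge an \emph{anchor}.

\item \textbf{Matching.} Scan the flat edges of $\DD$ that are never split, in
order of nondecreasing size. Add an edge to a set $\MM$ if neither of the two
ports it faces is \emph{matched}, that is, faced by an edge already in $\MM$.
Add $\MM$ to $\Sp$.

\item \textbf{Sibling edges.} An edge between consecutive children of a vertex
is a \emph{sibling edge}. Add all sibling edges that are not in $\MM$. Whenever
two edges $av,bv$ added in this step have the same lower end $v$, replace them
by the \emph{bypass} $ab$, and call $v$ \emph{bypassed}.
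\end{enumerate}

A bypassed child is lower than its siblings on both sides. So the leftmost,
rightmost and highest children are never bypassed, and no two consecutive
children are both bypassed.

For the last step, consider the right fan $r_0,\dots,r_k$ of a vertex $u$. If
$\MM$ contains an edge $ur_j$ with $j\ge1$, the \emph{marks} of this fan are the
running minima up to $r_j$: the vertices $r_i$ with
\[
1\le i\le j\qquad\text{and}\qquad s_i=\min(s_1,\dots,s_i).
\]
Otherwise the fan has no marks. The numbers $s_1,\dots,s_k$ are distinct, by our
assumption on $\PP$.

\begin{lemma}\label{lem:marks}
Suppose $ur_j\in\MM$ with $j\ge1$. Then $r_1$ and $r_j$ are marks. If $r_h$ and
$r_i$ are consecutive marks with $h<i$, then $s_i<s_h<s_m$ for all $h<m<i$,
move $i$ is a split, and $r_i\prec r_h$.
\end{lemma}

\begin{proof}
Clearly $r_1$ is a mark. Suppose the least of $s_1,\dots,s_j$ is $s_i$ with
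$i<j$. By Lemma~\ref{lem:fan}(b), move $i+1$ is steep, so $ur_i$ is never split
and is the only edge of $\DD$ facing the left port of $r_i$. It is scanned
before $ur_j$, when both its ports are unmatched, so it would have been chosen
instead. Hence $r_j$ is a mark.

The inequalities hold by the definition of marks. They give $s_i<s_{i-1}$, so
move $i$ is a split. Finally, $r_i$ has smaller $x+y$ and larger $y$ than $r_h$,
so it also has smaller $x-y$.
\end{proof}

\begin{enumerate}
\setcounter{enumi}{3}
\item \textbf{Links.} In every fan, for every $i\ge2$ such that move $i$ is a
split, define a \emph{link} from the leaf $r_i$ to a \emph{target} $t$. The
target is the preceding mark if $r_i$ is a mark, and $r_{i-1}$ otherwise. Add
the link to $\Sp$ if the port of $t$ that it faces is unmatched.
\end{enumerate}

We use the word link whether or not the segment is added to $\Sp$. The link is
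\emph{short} if $t=r_{i-1}$ and \emph{long} otherwise. By
Lemmas~\ref{lem:fan}(b) and~\ref{lem:marks},
\begin{equation}\label{eq:target}
\text{a link with target $r_h$ has $1\le h<k$, and it is short exactly when
move $h+1$ is a split.}
\end{equation}
In particular, the links of one fan have distinct targets.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,>=stealth,
  v/.style={circle,fill,inner sep=1.3pt},
  mk/.style={rectangle,fill,inner sep=2.4pt}]
\node[v,label=left:$u$] (u) at (0,0) {};
\node[v,label=right:$r_0$] (r0) at (7,-0.8) {};
\node[mk,label=right:$r_1$] (r1) at (5.6,0.4) {};
\node[v,label=right:$r_2$] (r2) at (5.9,1.3) {};
\node[v,label=above:$r_3$] (r3) at (5,1.7) {};
\node[mk,label=above right:$r_4$] (r4) at (3.4,2) {};
\node[v,label=right:$r_5$] (r5) at (3.7,3) {};
\foreach \i in {0,...,5} \draw[gray!60] (u)--(r\i);
\draw[gray!60] (r0)--(r1)--(r2)--(r3)--(r4)--(r5);
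\draw[line width=1.8pt] (u)--(r4);
\draw[->,thick,dashed] (r4)--(r1);
\draw[->,thick,dashed] (r3)--(r2);
\end{tikzpicture}
\caption{A right fan with $ur_4\in\MM$. Moves 2 and 5 are steep and the others
are splits. The marks are $r_1$ and $r_4$. There is a short link from $r_3$ to
$r_2$ and a long link from $r_4$ to $r_1$.}
\label{fig}
\end{figure}

The roles of the steps are these. Anchors, sibling edges and bypasses give a
cheap path for each steep move, and links do the same for splits. So we can
travel cheaply along a fan, and the matching lets us enter the fan at a vertex
close to $u$.

\section{Properties of the Spanner}

We treat planarity, degree and stretch factor in turn.

\begin{lemma}\label{lem:plane}
The graph $\Sp$ is plane.
\end{lemma}

\begin{proof}
All edges of $\Sp$ belong to $\DD$ except bypasses and long links. Let $ab$
bypass a child $v$ of $w$. As $v$ is lower than $a$ and $b$, the segment $ab$
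runs through the faces $wav$ and $wvb$ and crosses only $wv$. This edge is not
in $\Sp$, since the only steep edges of $\Sp$ are anchors.

Let $r_ir_h$ be a long link in the right fan of $u$. By
Lemma~\ref{lem:marks}, each $r_m$ with $h<m<i$ has a larger value of $x+y$ than
every point of the link. So the link runs through the faces $ur_{m-1}r_m$ with
$h<m\le i$, and crosses only the edges $ur_m$ with $h<m<i$. Such an edge is not
in $\MM$, because the right port of $u$ is matched by an edge $ur_j$ with
$j\ge i$. Also $2\le m<k$, whereas in the fan of its lower end a short link has
index 1 (Lemma~\ref{lem:fan}(b)) and a sibling edge comes last. So
$ur_m\notin\Sp$.

It remains to see that no face is used twice. A face used by a bypass has two
steep edges, and the lower end of its third edge is the bypassed vertex. A face
used by a long link has two flat edges at its lowest vertex. These determine
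the fan and the two consecutive marks.
\end{proof}

\begin{lemma}\label{lem:degree}
Every point of $\PP$ has degree at most $4$ in $\Sp$.
\end{lemma}

\begin{proof}
Charge each edge to one port at each end, as follows.
\begin{center}
\begin{tabular}{lll}
\textbf{Edge} & \textbf{At its higher end} & \textbf{At its lower end}\\ \hline
anchor & down port & up port\\
edge of $\MM$, or bypass & port it faces & port it faces\\
sibling edge kept in step 3 & port it faces & up port\\
link added in step 4 & down port & port it faces
\end{tabular}
\end{center}
We show that each port of a point $t\in\PP$ is charged at most once.

\emph{Down.} If $t$ has children, the only charge is its anchor. If $t$ is a
leaf, it starts at most one link, by Lemma~\ref{lem:fan}(c).

\emph{Up.} A highest child is not the lower end of a sibling edge, and step 3
keeps at most one edge with lower end $t$.

\emph{Left} (right is symmetric). Let $u$ be the first vertex of the left fan of
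$t$, and write $t=r_h$ in the right fan $r_0,\dots,r_k$ of $u$. This is the only
right fan in which $t$ has positive index. By~\eqref{eq:target}, step 4 charges
the port at most once, and only if it is unmatched and $h<k$. Step 3 charges it
at most once, and only if the sibling immediately to the left of $t$ is lower
than $t$ and is not joined to $t$ in $\MM$. That sibling is then both first and
last in the left fan of $t$. So it is $u$, the port is unmatched, and $h=k$.
Step 2 charges only matched ports, once each. These three conditions exclude
one another.
\end{proof}

We turn to the stretch factor. Let $d(p,q)$ be the least cost of a path between
$p$ and $q$ in $\Sp$.

\begin{lemma}\label{lem:steep}
If $c$ is a child of $w$ and is not bypassed, then $d(c,w)\le3Y(c,w)$.
\end{lemma}

\begin{proof}
Sibling edges and bypasses form a monotone path in $\Sp$ through all children of
$w$ that are not bypassed. Follow it from $c$ to the highest child $a$, and then
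take the anchor. The cost is $X(c,a)+Y(a,w)\le Y(c,w)+2Y(a,w)\le3Y(c,w)$.
\end{proof}

\begin{lemma}\label{lem:link}
The ends of every link are joined by a monotone path in $\Sp$. So are any vertex
$u$ and any mark of a fan of $u$.
\end{lemma}

\begin{proof}
We prove the first claim by induction on the width $X$ of the link. Let $r_it$
be a link in the right fan of $u$ that was not added in step 4. Then an edge of
$\MM$ faces the left port of $t$. This edge is not $ut$: if the link is short
then $ut$ is split, and if it is long then $\MM$ contains some $ur_j$ with
$j\ge i$. So the left fan $\ell_0,\ell_1,\dots$ of $t$ has more than one vertex,
and $t\ell_g\in\MM$ for some $g\ge1$. By Lemma~\ref{lem:fan}(b)
and~\eqref{eq:target}, the link is short and $\ell_1=r_i$. By
Lemma~\ref{lem:marks}, the marks of this left fan, followed by $t$, form a chain
\[
r_i=\ell_1\prec\dots\prec\ell_g\prec t.
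\]
Consecutive marks are the ends of links narrower than $r_it$, and the last pair
is an edge of $\MM$. The first claim follows by induction. The second follows by
applying the first along the chain $u\prec r_j\prec\dots\prec r_1$ formed by $u$
and the marks of its fan.
\end{proof}

\begin{lemma}\label{lem:flat}
Every flat edge $pq$ of $\DD$ other than the base edge satisfies
$d(p,q)\le5X+4Y$.
\end{lemma}

\begin{proof}
We use induction on size. We will choose an end $u$ of the edge, reflect so that
it is the left end, and write the edge as $ur_m$ in the right fan of $u$. Take
$u$ as the origin and put $r_i=(x_i,y_i)$. Then $|y_i|<x_i$ and
$s_i=x_i+|y_i|$, and the claim is $d(u,r_m)\le x_m+4s_m$.

If the edge is split, let $u$ be its lower end, so that $m\ge1$ and move $m+1$
is a split. If $r_{m+1}$ is not a mark, then $r_{m+1}r_m$ is a link. Since
$s_{m+1}<s_m$, induction and Lemma~\ref{lem:link} give
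\[
d(u,r_m)\le(x_{m+1}+4s_{m+1})+(x_m-x_{m+1})\le x_m+4s_m,
\]
and we are done. If $r_{m+1}$ is a mark, then by Lemma~\ref{lem:marks} there is
an edge $ur_j\in\MM$ with $s_j\le s_{m+1}<s_m$. If the edge is never split, then
step 2 either takes it or finds one of its ports matched by an edge that is no
larger; let $u$ be an end at which this happens. We may therefore assume that
\[
ur_j\in\MM,\qquad s_j\le s_m,\qquad\text{and $ur_0$ is never split if $m=0$ or
$j=0$.}
\]

Put $\varphi_i=4y_i-x_i$. If move $i$ is steep or $r_ir_{i-1}$ is a link, then
\begin{equation}\label{eq:move}
d(r_{i-1},r_i)\le\varphi_i-\varphi_{i-1}.
\end{equation}
Indeed, for a steep move the right side is at least $3(y_i-y_{i-1})$, and
Lemma~\ref{lem:steep} applies because $r_{i-1}$ is a leftmost child. For a link
the right side is at least $x_{i-1}-x_i$, and Lemma~\ref{lem:link} applies.

\emph{Case 1: $m\ge j$ or $m\ge1$.} If $m\ge j$, let $h=j$. Otherwise let $r_h$
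be the last mark with $h\le m$. In both situations $s_h\le s_m$, and
$d(u,r_h)\le x_h$ by the edge $ur_j$ or by Lemma~\ref{lem:link}. None of
$r_{h+1},\dots,r_m$ is a mark, and if $h=0<m$ then move 1 is steep.
So~\eqref{eq:move} holds for $h<i\le m$. Since $2x_h-4y_h\le3s_h\le3s_m$,
summing gives
\[
d(u,r_m)\le x_h+\varphi_m-\varphi_h=(2x_h-4y_h)+4y_m-x_m
\le2x_m+7|y_m|\le5x_m+4|y_m|.
\]

\emph{Case 2: $m=0<j$.} Here $r_1$ is a mark and move 1 is steep. Since
$4y_1\le4y_j\le2s_j\le2s_0$, Lemma~\ref{lem:link} and~\eqref{eq:move} give
\[
d(u,r_0)\le x_1+\varphi_1-\varphi_0=x_0+4|y_0|+4y_1
\le3x_0+6|y_0|\le5x_0+4|y_0|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:allsteep}
Every steep edge $vw$ of $\DD$ satisfies $d(v,w)\le8Y-5X$.
\end{lemma}

\begin{proof}
Let $v$ be a child of $w$. If $v$ is not bypassed, then
$d(v,w)\le3Y\le8Y-5X$. Otherwise assume by symmetry that $v=w+(X,-Y)$. The next
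sibling to the right is $b=v+(\xi,\eta)$ with $\xi>\eta>0$, and it is not
bypassed. Since $bw$ is steep, $X+\xi<Y-\eta$. Lemmas~\ref{lem:flat}
and~\ref{lem:steep} give
\[
d(v,w)\le d(v,b)+d(b,w)\le5(\xi+\eta)+3Y\le5(Y-X)+3Y.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stretch}
Any two points $p,q\in\PP$ satisfy
$d(p,q)\le\max(9X,\,5X+8Y)\le\sqrt{89}\,|pq|$.
\end{lemma}

\begin{proof}
Assume $y(p)<y(q)$, and sum the bounds of Lemmas~\ref{lem:flat}
and~\ref{lem:allsteep} along the path of Lemma~\ref{lem:path}. If the path is
monotone, each edge contributes at most 9 times its width, for a total of at
most $9X$. Otherwise let $z$ be the end of the steep part. As $y$ increases
along the whole path,
\[
d(p,q)\le8Y(p,z)-5X(p,z)+5X(z,q)+4Y(z,q)\le5X(p,q)+8Y(p,q).
\]
The last inequality of the lemma follows from Cauchy--Schwarz and $9^2<89$.
\end{proof}

\begin{theorem}\label{thm:main}
Every set $\PP$ of $n$ points in the plane has a plane spanner with maximum
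degree at most $4$ and stretch factor at most $\sqrt{178}<13.35$. Such a spanner
can be computed in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stretch}, any $p,q\in\PP$ are joined in $\Sp$ by a path of
Euclidean length at most $\sqrt2\sqrt{89}\,|pq|<27$. Such a path is too short to
visit a sentinel. So deleting the sentinels leaves a spanner of $\PP$ with the
stated stretch factor. It is plane and has maximum degree at most 4 by
Lemmas~\ref{lem:plane} and~\ref{lem:degree}.

To compute $\DD$ and its fans, sort the points and keep the front in a balanced
search tree. Each point enters the front once and leaves it at most once, so
this takes $O(n\log n)$ time and creates $O(n)$ edges. Step 2 sorts these edges.
The rest of the construction consists of linear scans of the edges, the fans and
the lists of children.

Finally, the assumption of Section~\ref{sec:prelim} holds after rotating $\PP$
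about the origin by any sufficiently small angle $\varepsilon>0$, and we need
not compute $\varepsilon$. Every comparison in the algorithm either has a fixed
outcome or tests the sign of a linear form in the coordinates of at most four
points of $\PP$. After the rotation, such a form equals
$\alpha\cos\varepsilon+\beta\sin\varepsilon$, where $\alpha$ and $\beta$ are
computable in constant time. For small $\varepsilon$ its sign is that of
$\alpha$, or that of $\beta$ if $\alpha=0$. Remaining ties between edge sizes in
step 2 may be broken arbitrarily.
\end{proof}

\end{document}
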